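\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pa}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\osc}{osc}

\title[A one-sided estimate for singular Eulerian dynamics]
{A one-sided gradient estimate and global regularity for 1D Euler
equations with singular alignment and potential forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kiselev and Tan proved that the periodic one-dimensional pressureless Euler
system with singular alignment of order $0<\alpha<1$ and an attractive or
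repulsive potential has a global smooth solution for all smooth data without
vacuum. We give a short, elementary proof of their theorem. The velocity $u$
and the specific volume $1/\rho$ are driven by the same nonlocal operator, and
the slope of a suitable linear combination of the two obeys a pointwise maximum
principle. This yields a Lipschitz bound on the density directly. No modulus of
continuity and no H\"older regularity theory is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of main results}

This paper concerns the system
\begin{align}
&\pa_t\rho+\pa_x(\rho u)=0,\qquad x\in\T=\R/\Z,\quad t>0,\label{eq:rho}\\
&\pa_tu+u\pa_xu=\int_\T\psi(y)\big(u(x+y,t)-u(x,t)\big)\rho(x+y,t)\,dy
-\pa_xK\star\rho\label{eq:u}
\end{align}
for a density $\rho$ and a velocity $u$, with smooth initial data
$(\rho_0,u_0)$ and $\rho_0>0$. It is a hydrodynamic model of a group of agents
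that align their velocities according to the Cucker--Smale rule \cite{CS}, with
weight $\psi$, and attract or repel each other through the potential $K$.

\subsection{Singular three-zone interactions}
We take the interactions considered by Kiselev and Tan \cite{KT}. The weight is
\begin{equation}\label{eq:psi}
\psi=c\psi_\alpha+\psi_L,\qquad
\psi_\alpha(x)=\sum_{j\in\Z}\frac{c_\alpha}{|x+j|^{1+\alpha}},\qquad
0<\alpha<1,
\end{equation}
where $c>0$, $\psi_L$ is Lipschitz on $\T$, and $c_\alpha>0$ is normalized so
that $\psi_\alpha$ is the kernel of $\Lambda^\alpha=(-\pa_x^2)^{\alpha/2}$. The
potential is the sum of a Newtonian part of either sign and a regular part:
\begin{equation}\label{eq:K}
K(x)=-\frac k2\Big(\frac12-|x|\Big)^2+K_r(x)\quad\text{for }|x|\le\frac12,
\qquad k\in\R,\quad K_r\in W^{2,\infty}(\T).
\end{equation}
The case $c=1$, $\psi_L=K_r=0$ is the fractional Euler-Poisson-Alignment (EPA)
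system. If also $k=0$, it is the fractional Euler-Alignment system.

\subsection{Earlier proofs of global regularity}
For Lipschitz weights, solutions may blow up in finite time \cite{TT,CCTT}. So
may solutions of the fractional Burgers equation with $\alpha<1$ \cite{KNS},
which is \eqref{eq:u} with $\psi=\psi_\alpha$ and the density frozen at $1$.
Nevertheless, Do, Kiselev, Ryzhik and Tan \cite{DKRT} showed that solutions of
the fractional Euler-Alignment system without vacuum stay smooth, and Kiselev
and Tan \cite{KT} extended this to the interactions above.

Upper and lower bounds on $\rho$ are not hard to obtain, but they are critical
for the scaling of the equation. The difficulty is to pass from them to a bound
on $\pa_x\rho$. We know of two ways in which this has been done.

The first is the modulus of continuity method of Kiselev, Nazarov and Volberg
\cite{KNV}, used in \cite{DKRT,KT}. One constructs a modulus with three
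parameters, and compares several singular integrals at a pair of touching
points, separately at short and long distances. The same method underlies the
later results for sign-changing weights \cite{MTX} and for unidirectional flows
in higher dimensions \cite{TX}.

The second, due to Shvydkoy and Tadmor \cite{ST3}, gives the shortest proof
known to us for $K=\psi_L=0$. They first break the scaling by invoking
Silvestre's H\"older estimate for fractional advection-diffusion equations
\cite{S}. They then bound $\pa_x\rho$ with the nonlinear maximum principle of
Constantin and Vicol \cite{CV}. Leslie \cite{L} adapted this approach to
prescribed external forces, a class that does not include $-\pa_xK\star\rho$.

\subsection{Global regularity from a one-sided estimate}
We give a new proof of the following result.

\begin{theorem}[Kiselev--Tan]\label{thm:main}
Let $\psi$ and $K$ be as in \eqref{eq:psi} and \eqref{eq:K}. For any
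$\rho_0,u_0\in C^\infty(\T)$ with $\rho_0>0$, the system
\eqref{eq:rho}-\eqref{eq:u} has exactly one solution
$(\rho,u)\in C^\infty(\T\times[0,\infty))$ with these initial data.
\end{theorem}

This contains Theorems 1.1 and 1.2 of \cite{KT}, where $0<\alpha<1$ is also the
standing assumption. The additional hypothesis $\min\psi>0$ made there is not
needed. Our contribution is the next estimate, which replaces both of the
methods described above.

\begin{theorem}[One-sided gradient estimate]\label{thm:onesided}
Let $(\rho,u)$ be a smooth solution of \eqref{eq:rho}-\eqref{eq:u} on $[0,T)$,
with $T<\infty$ and $\rho_0>0$. There is $\lambda\ge1$, depending only on $T$,
$\psi$, $K$ and the initial data, such that
\begin{equation}\label{eq:onesided}
(1+\alpha)\,\pa_xu+e^{-\lambda t}\,\big|\pa_x(1/\rho)\big|\le\lambda
\qquad\text{on }\T\times[0,T).
\end{equation}
\end{theorem}

Up to bounded terms, $\pa_xu$ equals $c\Lambda^\alpha\rho$. Thus
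\eqref{eq:onesided} controls one derivative of $\rho$ by $\alpha<1$ derivatives
of $\rho$, and interpolation gives the Lipschitz bound.

The proof of \eqref{eq:onesided} rests on two facts. First, $u$ and $1/\rho$
solve the same linear equation with different sources, so their linear
combinations solve it too. Second, one integration by parts shows how the
alignment operator acts on the largest slope of any function
(Lemma~\ref{lem:slope}). Only the sign of the dissipation is used at this
stage, so no lower bound for it is required.

One-sided gradient bounds go back to Oleinik \cite{O} for conservation laws and
to Aronson and B\'enilan \cite{AB} for the porous medium equation, and
\eqref{eq:onesided} is of that type; see Remark~\ref{rem:AB}. We have not found
it in the literature. The supporting ingredients are known, and we reprove them
for completeness. The quantity $G$ below comes from \cite{CCTT}. The transport
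structure of $F=G/\rho$ and of $\pa_xF/\rho$ comes from \cite{DKRT,ST1}, and
from \cite{KT} in the presence of a potential. The upper bound on $\rho$
follows \cite{ST2}. The local theory is the classical energy method, and the
only estimates we quote are the calculus inequalities \eqref{eq:moser}.

\section{The Euler system with three-zone interactions}

The EPA system needs no separate treatment, so we assume \eqref{eq:psi} and
\eqref{eq:K} from the start. Write $D_t=\pa_t+u\pa_x$. For a smooth solution,
\eqref{eq:rho} shows that $\rho$ stays positive and that
$\bar\rho=\int_\T\rho\,dx$ is constant. By \eqref{eq:K},
\begin{equation}\label{eq:W}
\pa_x^2K\star\rho=k\rho+W\star\rho,\qquad W:=\pa_x^2K_r-k\in L^\infty(\T).
\end{equation}

Define the operators
\begin{align*}
\cL f(x)&=\int_\T\psi(y)\big(f(x)-f(x+y)\big)\,dy,\\
\cA f(x)&=\int_\T\psi(y)\big(f(x+y)-f(x)\big)\rho(x+y)\,dy
=f\cL\rho-\cL(\rho f).
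\end{align*}
Splitting $\psi$ as in \eqref{eq:psi} gives $\cL=c\Lambda^\alpha+\cB$ and
$\cA=\cA_S+\cA_L$. Here $\cB$ is bounded on $L^2$ and on $L^\infty$, and
\begin{equation}\label{eq:Asplit}
\cA_Sf(x)=cc_\alpha\int_\R\frac{f(x+y)-f(x)}{|y|^{1+\alpha}}\rho(x+y)\,dy,
\qquad |\cA_Lf|\le\bar\rho\,\|\psi_L\|_{L^\infty}\osc f,
\end{equation}
where $\osc f=\max f-\min f$. The operator $\cL$ commutes with $\pa_x$, maps
$H^n$ to $H^{n-1}$, and satisfies $\int_\T\cL f\,dx=0$. Integrating the bound
$|f(x+y)-f(x)|\le\min\{2\|f\|_{L^\infty},|y|\|\pa_xf\|_{L^\infty}\}$ against
$|y|^{-1-\alpha}$, we also get
\begin{equation}\label{eq:interp}
\|\Lambda^\alpha f\|_{L^\infty}\le
C_\alpha\|f\|_{L^\infty}^{1-\alpha}\|\pa_xf\|_{L^\infty}^\alpha.
\end{equation}

Now set
\begin{equation}\label{eq:defs}
v=1/\rho,\qquad G=\pa_xu-\cL\rho,\qquad F=G/\rho.
\end{equation}
The continuity equation \eqref{eq:rho} alone implies
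\begin{equation}\label{eq:identity}
\rho D_tF=\pa_tG+\pa_x(uG)
=\pa_x\big(D_tu+\cL(\rho u)-u\cL\rho\big)=\pa_x(D_tu-\cA u).
\end{equation}
It also implies $D_tv=v\pa_xu=v\cL\rho+F$. Since $\rho v=1$, we have
$\cA v=v\cL\rho$. Hence every smooth solution satisfies
\begin{align}
D_tu&=\cA u-\pa_xK\star\rho,\label{eq:Du}\\
D_tv&=\cA v+F,\label{eq:Dv}\\
D_tF&=-k-v\,(W\star\rho).\label{eq:DF}
\end{align}

\subsection{A priori bounds}\label{sec:apriori}
Here and in Section~\ref{sec:global}, $(\rho,u)$ is a smooth solution on
$[0,T)$ with $T<\infty$, and $C$ denotes positive constants that depend only on
$T$, $\psi$, $K$ and the initial data.

\begin{lemma}[Bounds on the density]\label{lem:density}
On $\T\times[0,T)$ we have $C^{-1}\le\rho\le C$, $|F|\le C$, and
\begin{equation}\label{eq:ux}
|\pa_xu-c\Lambda^\alpha\rho|\le C.
\end{equation}
\end{lemma}

\begin{proof}
The functions $V(t)=\max v(\cdot,t)$ and $\min v(\cdot,t)$ are locally
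Lipschitz. For almost every $t$, their derivatives equal $D_tv$ at a point
where the extremum is attained. At a maximum of $v$ we have $\cA_Sv\le0$, so
\eqref{eq:Asplit}, \eqref{eq:Dv} and \eqref{eq:DF} give
\[
V'\le\bar\rho\|\psi_L\|_{L^\infty}V+\|F\|_{L^\infty},\qquad
\|F(t)\|_{L^\infty}\le\|F(0)\|_{L^\infty}
+\int_0^t\big(|k|+\bar\rho\|W\|_{L^\infty}V\big)\,ds.
\]
By Gronwall's inequality, $V+\|F\|_{L^\infty}\le C$.

Next, let $x$ be a minimum point of $v(\cdot,t)$, and suppose that
$r:=\bar\rho\,v(x)\le1/2$. The integrand of $\cA_Sv(x)$ is nonnegative. Keeping
only $|y|<r$, we find
\[
\cA_Sv(x)\ge\frac{cc_\alpha}{r^{1+\alpha}}\int_{-r}^r
\big(1-v(x)\rho(x+y)\big)\,dy
\ge\frac{cc_\alpha}{r^{1+\alpha}}\big(2r-\bar\rho\,v(x)\big)
=cc_\alpha r^{-\alpha}.
\]
Since $|\cA_Lv|+|F|\le C$, equation \eqref{eq:Dv} shows that $\min v$ increases
whenever it is below a fixed positive threshold. Thus $\rho\le C$. Finally,
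\eqref{eq:ux} follows from $\pa_xu-c\Lambda^\alpha\rho=\rho F+\cB\rho$.
\end{proof}

\subsection{Local wellposedness}
Because $\cL$ has order less than one, the system for $(\rho,F)$ can be handled
like a symmetric hyperbolic system. We use the Moser calculus inequalities
\cite[Proposition 2.1]{M}, \cite[Chapter 13, \S3]{Ta}: for integers $n\ge1$ and
$0\le j\le n$, and smooth $f,g$ on $\T$,
\begin{equation}\label{eq:moser}
\begin{aligned}
\|fg\|_{H^n}&\le C_n\big(\|f\|_{L^\infty}\|g\|_{H^n}
+\|g\|_{L^\infty}\|f\|_{H^n}\big),\\
\|[\pa_x^j,f]g\|_{L^2}&\le C_n\big(\|\pa_xf\|_{L^\infty}\|g\|_{H^{n-1}}
+\|g\|_{L^\infty}\|\pa_xf\|_{H^{n-1}}\big),\\
\|1/f\|_{H^n}&\le C_{n,a}\|f\|_{H^n}\qquad\text{if }0<a^{-1}\le f\le a.
\end{aligned}
\end{equation}

\begin{theorem}[Local wellposedness]\label{thm:local}
Under the hypotheses of Theorem~\ref{thm:main}, there is a unique smooth
solution on a maximal interval $[0,T^*)$, with $T^*>0$. If $T^*<\infty$, then
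\[
Z:=\|1/\rho\|_{L^\infty}+\|\rho\|_{W^{1,\infty}}+\|F\|_{W^{1,\infty}}
\]
is unbounded on $[0,T^*)$.
\end{theorem}

\begin{proof}
\emph{Step 1: An equivalent system.}
Let $m=\int_\T u\,dx$, and let $\pa_x^{-1}g$ denote the mean-zero primitive of
$g-\int_\T g\,dx$. For a smooth solution, $U=(\rho,F,m)$ satisfies
\begin{equation}\label{eq:system}
\begin{gathered}
\pa_t\rho+u\pa_x\rho+\rho\cL\rho=-\rho^2F,\qquad
\pa_tF+u\pa_xF=-k-\rho^{-1}(W\star\rho),\\
m'=\int_\T u\,\cL\rho\,dx,\qquad\text{where }
u=m+\pa_x^{-1}(\cL\rho+\rho F).
\end{gathered}
\end{equation}
Conversely, let $U$ be a smooth solution of \eqref{eq:system} with $\rho>0$ and
with the data $U_0$ determined by $(\rho_0,u_0)$. Put $\mu=\int_\T\rho F\,dx$,
so that $\mu(0)=0$ and $\pa_xu=\cL\rho+\rho F-\mu$. Then
\[
\pa_t\rho+\pa_x(\rho u)=-\mu\rho,\qquad
\pa_t(\rho F)+\pa_x(\rho Fu)=-\mu\rho F-\pa_x^2K\star\rho.
\]
Integrating the second identity gives $\mu'=-\mu^2$, so $\mu\equiv0$. Hence
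\eqref{eq:rho} holds and $F$ is given by \eqref{eq:defs}. The function
$D_tu-\cA u+\pa_xK\star\rho$ has zero $x$-derivative by \eqref{eq:identity}, and
zero mean by the equation for $m$. This proves \eqref{eq:u}. It therefore
suffices to study \eqref{eq:system}, which we abbreviate as $\pa_tU=\Phi(U)$.

\emph{Step 2: Energy estimate.}
Let $\langle\cdot,\cdot\rangle_n$ and $\|\cdot\|_n$ be the inner product and
norm of $H^n\times H^n\times\R$. We claim that for $n\ge2$ and every smooth $U$
with $\rho>0$,
\begin{equation}\label{eq:energy}
\langle\Phi(U),U\rangle_n\lesssim\|U\|_n^2,
\end{equation}
where the implied constants depend only on $n$, $\psi$, $K$ and an upper bound
for $Z$. Note that $1\lesssim\|U\|_n$, and that
\[
\|\pa_xu\|_{L^\infty}+\|\Lambda^\alpha\rho\|_{L^\infty}
+\|\cL\rho\|_{L^\infty}\lesssim1,\qquad
\|\pa_xu\|_{H^{n-1}}+\|\cL\rho\|_{H^{n-1}}\lesssim\|U\|_n.
\]
From $2a(a-b)\ge a^2-b^2$ we get the pointwise inequality
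$2g\Lambda^\alpha g\ge\Lambda^\alpha(g^2)$ of \cite{CC}. Hence, for smooth $g$,
\begin{equation}\label{eq:top}
\begin{aligned}
-\int_\T g\,u\pa_xg\,dx&=\frac12\int_\T g^2\pa_xu\,dx\lesssim\|g\|_{L^2}^2,\\
-\int_\T g\,\rho\cL g\,dx&\le-\frac c2\int_\T g^2\Lambda^\alpha\rho\,dx
-\int_\T g\,\rho\,\cB g\,dx\lesssim\|g\|_{L^2}^2.
\end{aligned}
\end{equation}
For $0\le j\le n$, apply $\pa_x^j$ to the first two components of $\Phi(U)$ and
pair them with $\pa_x^j\rho$ and $\pa_x^jF$. The leading terms are covered by
\eqref{eq:top}. The remaining ones are
\[
[\pa_x^j,u]\pa_x\rho,\quad[\pa_x^j,\rho]\cL\rho,\quad\pa_x^j(\rho^2F),\quad
[\pa_x^j,u]\pa_xF,\quad\pa_x^j\big(k+\rho^{-1}(W\star\rho)\big),
\]
and each has $L^2$ norm $\lesssim\|U\|_n$ by \eqref{eq:moser}. The third
component of $\Phi(U)$ equals $\int_\T(u-m)\cL\rho\,dx$, whose absolute value is
$\lesssim1$. This proves \eqref{eq:energy}.

\emph{Step 3: Existence.}
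Let $P_J$ be the projection onto the Fourier modes of order at most $J$, acting
as the identity on $m$. Put $\rho_*=\min\rho_0$, and take $J$ so large that
$P_J\rho_0\ge3\rho_*/4$. Solve the finite-dimensional ODE
$\pa_tU^J=P_J\Phi(U^J)$ with $U^J(0)=P_JU_0$. It satisfies
$\frac d{dt}\|U^J\|_n^2=2\langle\Phi(U^J),U^J\rangle_n$. As long as
\[
\|U^J\|_2\le\|U_0\|_2+1\qquad\text{and}\qquad\rho^J\ge\rho_*/2,
\]
the embedding $H^1\subset L^\infty$ gives uniform bounds on $Z$, on
$\|\Phi(U^J)\|_1$, and hence on $\|\pa_t\rho^J\|_{L^\infty}$. Together with
\eqref{eq:energy}, this shows that both conditions persist on an interval
$[0,\tau]$, where $\tau>0$ depends on the data only through upper bounds for
$\|U_0\|_2$ and $1/\rho_*$. On this interval, \eqref{eq:energy} and Gronwall's
inequality bound every $\|U^J\|_n$, and therefore every $\|\pa_tU^J\|_n$,
uniformly in $J$. By the Arzel\`a--Ascoli theorem, a subsequence converges in
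every norm $\|\cdot\|_n$, uniformly on $[0,\tau]$. The limit solves
\eqref{eq:system}, and the equations show that it is also smooth in $t$.

\emph{Step 4: Uniqueness and continuation.}
Let $U_1,U_2$ be smooth solutions on a compact time interval, and let $\delta$
denote differences. Since $\pa_x^{-1}\cL$ is bounded on $L^2$, we have
$\|\delta u\|_{L^2}=O(\|\delta U\|_0)$. Subtracting the equations, we see that
\[
(\pa_t+u_1\pa_x+\rho_1\cL)\,\delta\rho\qquad\text{and}\qquad
(\pa_t+u_1\pa_x)\,\delta F
\]
are $O(\|\delta U\|_0)$ in $L^2$. So is
$\delta m'=\int_\T(\delta u\,\cL\rho_1+\delta\rho\,\cL^*u_2)\,dx$. By
\eqref{eq:top}, $\frac d{dt}\|\delta U\|_0^2$ is at most a constant times
$\|\delta U\|_0^2$, and uniqueness follows.

If $T^*<\infty$ and $Z$ is bounded on $[0,T^*)$, then $\|U\|_2$ is bounded there
by \eqref{eq:energy}. Step 3 can then be restarted at any time in $[0,T^*)$ with
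the same $\tau$, which contradicts the maximality of $T^*$.
\end{proof}

\subsection{Global wellposedness}\label{sec:global}
We begin with the key property of the alignment operator. Time is fixed in this
lemma.

\begin{lemma}[Maximum principle for the slope]\label{lem:slope}
Let $f\in C^\infty(\T)$, and suppose that $\pa_xf$ attains its maximum $M$ at
the point $x$. Then
\[
\pa_x(\cA f)(x)\le M\big(C-\alpha c\Lambda^\alpha\rho(x)\big).
\]
\end{lemma}

\begin{proof}
For $y\in\R$, put
\[
h(y)=\big(f(x+y)-f(x)\big)\rho(x+y)-M\rho(x)\,y,\qquad
d(y)=\rho(x+y)-\rho(x).
\]
No difference quotient of $f$ exceeds $M$, and $\rho>0$. Therefore
\begin{equation}\label{eq:h}
h(y)/y\le Md(y)\qquad\text{for all }y\ne0.
\end{equation}
Since $\pa_xf(x)=M$, the $x$-derivative of $(f(x+y)-f(x))\rho(x+y)$ at our point
equals $h'(y)-Md(y)$. At every point this derivative is $O(\min\{|y|,1\})$,
uniformly, so we may differentiate $\cA_Sf$ under the integral sign. We have
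$h(y)=O(y^2)$ near $0$ and $h(y)=O(|y|)$ at infinity, so integration by parts in
$y$ produces no boundary terms. Using \eqref{eq:h}, we obtain
\begin{align*}
\pa_x(\cA_Sf)(x)&=cc_\alpha\int_\R\frac{h'(y)-Md(y)}{|y|^{1+\alpha}}\,dy
=cc_\alpha\int_\R\frac{(1+\alpha)h(y)/y-Md(y)}{|y|^{1+\alpha}}\,dy\\
&\le\alpha M\,cc_\alpha\int_\R\frac{d(y)}{|y|^{1+\alpha}}\,dy
=-\alpha Mc\Lambda^\alpha\rho(x).
\end{align*}

For the Lipschitz part, note that $0\le\osc f\le M$, because a maximum point of
$f$ lies within distance $1$ to the right of a minimum point. Differentiating
$\cA_Lf(x)=\int_\T\psi_L(z-x)(f(z)-f(x))\rho(z)\,dz$, we get
\[
|\pa_x(\cA_Lf)(x)|\le
\bar\rho\,\big(\|\psi_L'\|_{L^\infty}\osc f+\|\psi_L\|_{L^\infty}M\big)\le CM.
\qedhere
\]
\end{proof}

Next we control the slope of the source in \eqref{eq:Dv}, for as long as
\eqref{eq:onesided} holds. The constants $C$ below do not depend on $\lambda$ or
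$t_1$.

\begin{lemma}\label{lem:Fx}
Let $\lambda\ge1$ and $0\le t_1<T$. If the inequality \eqref{eq:onesided} holds
on $\T\times[0,t_1]$, then
$\|\pa_xF(\cdot,t_1)\|_{L^\infty}\le C\lambda e^{\lambda t_1}$.
\end{lemma}

\begin{proof}
On $\T\times[0,t_1]$ we have
$|\pa_xv|\le e^{\lambda t_1}\big(\lambda-(1+\alpha)\pa_xu\big)$. The integral of
$\pa_xu$ over $\T$ vanishes. Its time integral along a particle path $X(t)$ is
bounded, by Lemma~\ref{lem:density} and the identity $\pa_xu=D_t\log v$. Hence
\begin{equation}\label{eq:vxint}
\sup_{t\le t_1}\|\pa_xv(\cdot,t)\|_{L^1}
+\int_0^{t_1}|\pa_xv(X(t),t)|\,dt\le C\lambda e^{\lambda t_1}.
\end{equation}
The operator $v\pa_x$ commutes with $D_t$, because $D_tv=v\pa_xu$. Applying it
to \eqref{eq:DF} gives
\[
|D_t(v\pa_xF)|=\big|v\,\pa_xv\,(W\star\rho)-v^2\,W\star(\rho^2\pa_xv)\big|
\le C\big(|\pa_xv|+\|\pa_xv\|_{L^1}\big).
\]
Integrate along particle paths, and use \eqref{eq:vxint} and $v\ge C^{-1}$.
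\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:onesided}]
Take $\lambda\ge1$ so large that \eqref{eq:onesided} is strict at $t=0$. Suppose
that equality is reached for the first time at $t_1\in(0,T)$, at a point $x_1$.
Choose $\sigma=\pm1$ with $\sigma\pa_xv(x_1,t_1)\ge0$, and set
\[
f=(1+\alpha)u+\sigma e^{-\lambda t}v.
\]
Then $\pa_xf\le\lambda$ on $\T\times[0,t_1]$, with equality at $(x_1,t_1)$. It
follows that $D_t\pa_xf\ge0$ at $(x_1,t_1)$.

On the other hand, \eqref{eq:Du} and \eqref{eq:Dv} give
\[
D_tf=\cA f-\lambda\sigma e^{-\lambda t}v+S,\qquad
S:=\sigma e^{-\lambda t}F-(1+\alpha)\pa_xK\star\rho.
\]
At $(x_1,t_1)$ we have $|\pa_xS|\le C\lambda$, by \eqref{eq:W} and
Lemmas~\ref{lem:density} and~\ref{lem:Fx}. At the same point,
Lemma~\ref{lem:slope} with $M=\lambda$ and \eqref{eq:ux} give
$\pa_x(\cA f)\le\lambda(C-\alpha\pa_xu)$. Therefore, at $(x_1,t_1)$,
\begin{align*}
D_t\pa_xf&=-\pa_xu\,\pa_xf+\pa_x(\cA f)
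-\lambda\sigma e^{-\lambda t}\pa_xv+\pa_xS\\
&\le-\lambda\big[(1+\alpha)\pa_xu+\sigma e^{-\lambda t}\pa_xv\big]+C\lambda
=-\lambda^2+C\lambda,
\end{align*}
since the bracket is exactly $\pa_xf=\lambda$. The constant $C$ is independent
of $\lambda$, so choosing $\lambda>C$ at the outset gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the maximal time in Theorem~\ref{thm:local} is finite, and take
$T=T^*$. Fix $\lambda$ as in Theorem~\ref{thm:onesided}. It is now a constant of
the same kind as $C$. By Lemma~\ref{lem:density}, \eqref{eq:onesided} and
\eqref{eq:interp}, for every $t<T$,
\[
\|\pa_x\rho\|_{L^\infty}\le C\|\pa_xv\|_{L^\infty}
\le C\big(1+\|\pa_xu\|_{L^\infty}\big)
\le C\big(1+\|\pa_x\rho\|_{L^\infty}^\alpha\big).
\]
Since $\alpha<1$, it follows that $\|\pa_x\rho\|_{L^\infty}\le C$.
Lemmas~\ref{lem:density} and~\ref{lem:Fx} bound the other terms of $Z$ on
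$[0,T)$. This contradicts Theorem~\ref{thm:local}, so $T^*=\infty$.
\end{proof}

\begin{remark}\label{rem:AB}
The factor $1+\alpha$ has a simple meaning. If $K=\psi_L=0$ and $F\equiv0$, then
$\pa_xu=c\Lambda^\alpha\rho$, and \eqref{eq:rho} is the porous medium equation
with fractional pressure \cite{CaV}. Let $M(t)=\max\pa_xu$. The estimate for
$\cA_S$ in Lemma~\ref{lem:slope}, with $f=u$, gives $M'\le-(1+\alpha)M^2$.
Smooth positive solutions therefore satisfy $\pa_xu\le1/((1+\alpha)t)$, a
nonlocal version of the Aronson--B\'enilan inequality. An upper bound on
$\pa_xu$ limits expansion and not compression. It is the extra term
$e^{-\lambda t}|\pa_xv|$ in \eqref{eq:onesided} that rules out blowup.
\end{remark}

\begin{remark}
The constants in Lemma~\ref{lem:density} grow at most exponentially in $T$, and
so does $\lambda$. The proof thus gives a double exponential bound on
$\|\pa_x\rho(\cdot,t)\|_{L^\infty}$, as in \cite{KT}. It does not recover the
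time-independent bound known for the fractional Euler-Alignment system
\cite{ST3,KT}. Nor do we treat $\alpha\ge1$, where the final interpolation no
longer closes.
\end{remark}

\end{document}
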